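\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\orc}{\Omega}
\newcommand{\ps}{[\![X]\!]}
\newcommand{\DM}[1]{\ensuremath{(\mathrm{DM}_{#1})}}
\DeclareMathOperator{\ann}{ann}

\title{Content algebras: transitivity, fibers, and power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

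\begin{abstract}
We prove that a composite of content algebras, in the sense of Ohm and Rush, is a content algebra. We also show that every faithfully flat weak content algebra is semicontent, and that a semicontent algebra need not be content, even over a Noetherian ring. This answers the questions of Epstein and Shapiro on these notions. More precisely, we characterize the content algebras over an arbitrary ring by their closed fibers, and we obtain the Dedekind-Mertens formula with the best possible exponent when those fibers are geometrically integral. Finally, we show that a power series extension of any ring is a content algebra as soon as it is flat and Ohm-Rush.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring, and for $f\in R[X]$ let $c(f)$ be the ideal generated by the coefficients of $f$. Although $c$ is seldom multiplicative, the Dedekind-Mertens lemma gives $c(f)^nc(g)=c(f)^{n-1}c(fg)$ for large $n$. By a theorem of Heinzer and Huneke \cite{HH}, it is enough that $c(g)$ be locally generated by $n$ elements.

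Ohm and Rush \cite{OR} attached a content ideal to an element of any $R$-algebra, and took this formula as the main axiom of a \emph{content algebra}. Two weaker notions followed: the \emph{weak content algebras} of Rush \cite{Ru}, and the intermediate \emph{semicontent algebras} of Epstein and Shapiro \cite{ES1} (see Definition~\ref{def:all}). Epstein and Shapiro proved that the weak content, semicontent, and Gaussian properties are transitive. They asked \cite[\S5]{ES1} whether the content property is transitive too, and whether content, semicontent, and faithfully flat weak content algebras are really different.

The best previous answers that we know are in \cite{ES2}. There it is shown that a faithfully flat weak content algebra is semicontent if the base is Noetherian or the fibers have dimension zero, and is content if the base is Artinian. The three notions also agree over Pr\"ufer domains \cite[Proposition 4.7]{ES1}. Both comparisons are recorded as open in \cite{Ep}.

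Here we settle all of these questions. The content property is transitive, with no hypothesis on the rings (see Theorem~\ref{thm:trans}). Every faithfully flat weak content algebra is semicontent (see Theorem~\ref{thm:semi}). On the other hand, there is a finitely generated semicontent algebra over $\R[x,y]$ that is not content (see Example~\ref{ex:main}).

We go on to determine exactly what separates the two remaining notions. A faithfully flat Ohm-Rush algebra is content if and only if each closed fiber stays a domain over the residue field of every valuation centered at the point in question. It is equivalent that the product of the contents of $f$ and $g$ always be integral over the content of $fg$, as in Kronecker's theorem on polynomials (see Theorem~\ref{thm:main}). At a maximal ideal of height at least two in a Noetherian ring, the condition says that the fiber is geometrically integral (see Theorem~\ref{thm:Noeth}). When all the closed fibers are geometrically integral, the Heinzer-Huneke exponent works (see Theorem~\ref{thm:sharp}). We also identify the Noetherian rings over which semicontent and content algebras coincide (see Theorem~\ref{thm:bases}). Geometrically integral fibers play a related role in work of Hochster and Jeffries \cite{HJ} on the extension of prime ideals.

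Our last topic is power series. The algebra $R\ps$ is content if $R$ is Noetherian \cite{ES0}, and if $R$ is a valuation ring over which $R\ps$ is Ohm-Rush \cite[Corollary 4.11]{ES1}. Both are cases of Theorem~\ref{thm:power}: over any ring, $R\ps$ is content if and only if it is flat and Ohm-Rush. Dedekind-Mertens formulas for power series over non-Noetherian rings also appear in \cite{PKT, GTV}. Those concern the ideal generated by the coefficients, which may be smaller than the Ohm-Rush content.

\section{Basics}

All rings are commutative with identity. We use the terminology of \cite{ES1}. If $S$ is an $R$-algebra, the \emph{content} of $f\in S$ is the intersection $\orc(f)$ of the ideals $I$ of $R$ with $f\in IS$. The algebra is \emph{Ohm-Rush} if $f\in\orc(f)S$ for every $f$. In that case $\orc(f)$ is finitely generated, $f\in IS$ is equivalent to $\orc(f)\subseteq I$, and $\orc(fg)\subseteq\orc(f)\orc(g)$. An algebra that is free as a module is Ohm-Rush, with $\orc(f)$ generated by the coordinates of $f$ in a basis.

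\begin{defn}\label{def:all}
An Ohm-Rush $R$-algebra $S$ is called
\begin{enumerate}
\item \emph{weak content} if $\orc(f)\orc(g)\subseteq\sqrt{\orc(fg)}$ for all $f,g\in S$;
\item \emph{semicontent} if it is faithfully flat and $\orc(fg)_W=\orc(g)_W$ for all $f,g\in S$ and all multiplicative sets $W\subseteq R$ with $\orc(f)_W=R_W$;
\item \emph{content} if it is faithfully flat and each pair $f,g\in S$ satisfies
\[
\orc(f)^n\orc(g)=\orc(f)^{n-1}\orc(fg) \tag{$\mathrm{DM}_n$}
\]
for some $n\geq1$;
\item \emph{Gaussian} if each pair satisfies \DM{1}.
\end{enumerate}
\end{defn}

The inclusion $\supseteq$ in \DM{n} always holds, and \DM{n} implies \DM{n+1}. Content algebras are semicontent, and semicontent algebras are weak content \cite[Proposition 2.6]{ES1}. The following known facts will be used freely.

\begin{prop}\label{pr:known}
Let $S$ be an Ohm-Rush $R$-algebra.
\begin{enumerate}
\item \cite[Corollary 1.6]{OR} $S$ is flat if and only if $\orc(xf)=x\orc(f)$ for all $x\in R$ and $f\in S$.
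\item \cite[Theorem 3.1]{OR} If $S$ is flat and $W\subseteq R$ is multiplicative, then $S_W$ is Ohm-Rush over $R_W$, and $f/w$ has content $\orc(f)_W$.
\item \cite[Lemma 3.5]{ES2} $S/IS$ is Ohm-Rush over $R/I$ for every ideal $I$.
\item \cite[Theorem 1.2]{Ru} $S$ is weak content if and only if $\p S$ is prime or equal to $S$ for every prime $\p$ of $R$.
\end{enumerate}
\end{prop}

When $(R,\m,k)$ is local (not necessarily Noetherian), we call elements of $S$ \emph{independent} if their images in $S/\m S$ are linearly independent over $k$. We make no claim of novelty for the next lemma; see \cite{DET} for a general treatment of purity in Ohm-Rush modules.

\begin{lemma}\label{lem:indep}
Let $(R,\m)$ be local, let $S$ be a flat Ohm-Rush $R$-algebra, and let $f=\sum_{i=1}^s a_if_i$ with $a_i\in R$ and $f_i\in S$.
\begin{enumerate}
\item If the $f_i$ are independent, then $\orc(f)=(a_1,\dots,a_s)$.
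\item If the $a_i$ minimally generate $\orc(f)$, then the $f_i$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be a proper ideal with $f\in IS$. Since $S/IS$ is flat over the local ring $R/I$, the images of the $f_i$ are linearly independent over $R/I$ \cite[Theorem 7.10]{Mat}. Hence every $a_i$ is in $I$, which proves $\supseteq$. The other inclusion is clear.

(2) If not, we may suppose that $f_s\equiv\sum_{i<s}x_if_i$ modulo $\m S$, with $x_i\in R$. Put $I=(a_i+x_ia_s\mid i<s)$. Then $f\in(I+\m\orc(f))S$, so $\orc(f)=I+\m\orc(f)$. By Nakayama's lemma $\orc(f)=I$, contrary to minimality.
\end{proof}

Since $f\in\orc(f)S$, every $f$ has an expression as in (2).

\begin{thm}\label{thm:semi}
Every faithfully flat weak content algebra is semicontent.
\end{thm}

\begin{proof}
Let $S$ be such an algebra over $R$, and suppose $\orc(f)_W=R_W$. It suffices to compare $\orc(fg)$ and $\orc(g)$ at each prime $\p$ disjoint from $W$. By faithful flatness and Proposition~\ref{pr:known}(4), $S_\p/\p S_\p$ is a domain. So we may assume that $(R,\m)$ is local, $S/\m S$ is a domain, and $f\notin\m S$. Write $g=\sum b_jg_j$, where the $b_j$ minimally generate $\orc(g)$. The $g_j$ are independent, and hence so are the $fg_j$. Lemma~\ref{lem:indep}(1), applied to $fg=\sum b_j(fg_j)$, gives $\orc(fg)=\orc(g)$.
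\end{proof}

We will also need to know that the content property is local. This was proved for semilocal rings in \cite[Proposition 3.4]{ES2}, where the general case was left open.

\begin{prop}\label{pr:local}
A faithfully flat Ohm-Rush $R$-algebra $S$ is content if and only if $S_\m$ is content over $R_\m$ for every maximal ideal $\m$ of $R$.
\end{prop}

\begin{proof}
Necessity follows from Proposition~\ref{pr:known}(2). For the converse, fix $f,g\in S$ and put $E_n=(\orc(f)^{n-1}\orc(fg):\orc(f)^n\orc(g))$. These ideals increase with $n$, and they commute with localization because content ideals are finitely generated. By hypothesis no maximal ideal contains their union. So $1\in E_n$ for some $n$.
\end{proof}

\section{Transitivity}

The point of this section is that the Dedekind-Mertens formula passes from elements to finitely generated ideals. If $S$ is Ohm-Rush over $R$ and $A=(f_1,\dots,f_s)$ is an ideal of $S$, then $\orc(A):=\sum_i\orc(f_i)$ is the smallest ideal $I$ of $R$ with $A\subseteq IS$. In particular, $\orc(AB)\subseteq\orc(A)\orc(B)$.

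\begin{lemma}\label{lem:ideals}
Let $S$ be a content $R$-algebra, let $A$ and $B$ be finitely generated ideals of $S$, and let $d\geq1$. Then for all large $N$,
\[
\orc(A)^{N+d}\orc(B)=\orc(A)^N\orc(A^dB).
\]
\end{lemma}

\begin{proof}
Suppose first that $d=1$. Write $A=(f_1,\dots,f_s)$ and $B=(g_1,\dots,g_r)$. Choose $n$ such that every pair $f_i,g_j$ satisfies \DM{n}, and let $N\geq s(n-1)$. In a product of $N+1$ ideals taken from $\orc(f_1),\dots,\orc(f_s)$, some factor occurs at least $n$ times. So for each $j$,
\begin{align*}
\orc(A)^{N+1}\orc(g_j)&\subseteq\sum_i\orc(A)^{N+1-n}\orc(f_i)^n\orc(g_j)\\
&=\sum_i\orc(A)^{N+1-n}\orc(f_i)^{n-1}\orc(f_ig_j)\subseteq\orc(A)^N\orc(AB).
\end{align*}
Summing over $j$ gives one inclusion, and the other is automatic. For general $d$, apply this case with $B,AB,\dots,A^{d-1}B$ in place of $B$.
\end{proof}

\begin{thm}\label{thm:trans}
If $S$ is a content $R$-algebra and $T$ is a content $S$-algebra, then $T$ is a content $R$-algebra.
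\end{thm}

\begin{proof}
We indicate the three content functions by subscripts. The algebra $T$ is faithfully flat over $R$. By \cite[Lemma 3.8]{ES1} it is Ohm-Rush over $R$, with $\orc_{TR}(h)=\orc_{SR}(\orc_{TS}(h))$ for all $h\in T$.

Given $f,g\in T$, put $A=\orc_{TS}(f)$, $B=\orc_{TS}(g)$, and $C=\orc_{TS}(fg)$. These ideals are finitely generated, and $A^dB=A^{d-1}C$ for some $d\geq1$. By Lemma~\ref{lem:ideals}, for large $N$ we have
\[
\orc_{SR}(A)^{N+d}\orc_{SR}(B)=\orc_{SR}(A)^N\orc_{SR}(A^{d-1}C)\subseteq\orc_{SR}(A)^{N+d-1}\orc_{SR}(C).
\]
Thus $f,g$ satisfy \DM{N+d} over $R$.
\end{proof}

\begin{example}
For Noetherian $R$, both steps of $R\to R(X)\to R(X)[\![Y]\!]$ are content algebras. Hence so is the composite, a case left open in \cite[Example 3.11]{ES1}.
\end{example}

\section{Fibers}\label{sec:fibers}

We now show that the closed fibers of a faithfully flat Ohm-Rush algebra decide whether it is content. Recall that an algebra over a field $k$ is \emph{geometrically integral} if its tensor product with every extension field of $k$ is a domain. It suffices to test finite extensions. We write $\kappa(\p)$ for the fraction field of $R/\p$.

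\begin{defn}
Let $\m$ be a maximal ideal of $R$. A \emph{valuation ring over $\m$} is a valuation ring $V$ with $R/\p\subseteq V\subseteq\kappa(\p)$ for some prime $\p\subseteq\m$, such that the maximal ideal of $V$ contracts to $\m$. We let $\cF(\m)$ consist of those residue fields of such rings that are algebraic over $R/\m$.
\end{defn}

Taking $\p=\m$ shows that $R/\m\in\cF(\m)$. These notions are unchanged by localization at $\m$.

\begin{setup}\label{setup}
Let $(R,\m,k)$ be local and let $S$ be a flat Ohm-Rush $R$-algebra. Let
\[
f=\sum_{i=1}^s a_if_i,\qquad g=\sum_{j=1}^r b_jg_j,
\]
where $r,s\geq1$, the $a_i,b_j$ are in $R$, the $f_i$ are independent, and the $g_j$ are independent. By Lemma~\ref{lem:indep}, the $a_i$ generate $I:=\orc(f)$ and the $b_j$ generate $J:=\orc(g)$.

Choose independent $h_1,\dots,h_t\in S$ and elements $c_{ijl}\in R$ such that $f_ig_j\equiv\sum_lc_{ijl}h_l$ modulo $\m S$ for all $i,j$. Define
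\[
\Phi_l(T,Y)=\sum_{i,j}c_{ijl}T_iY_j,\qquad d_l=\Phi_l(a,b),\qquad D=(d_1,\dots,d_t).
\]
The element $\sum_ld_lh_l$ has content $D$, and it is congruent to $fg$ modulo $\m IJS$. Therefore
\begin{equation}\label{eq:D}
\orc(fg)+\m IJ=D+\m IJ.
\end{equation}
By Nakayama's lemma, it follows that \DM{n} holds for $f,g$ whenever
\begin{equation}\label{eq:test}
I^nJ\subseteq I^{n-1}D+\m I^nJ.
\end{equation}

Let $L$ be an extension field of $k$. A \emph{null pair} over $L$ is a pair of nonzero vectors $\alpha\in L^s$, $\beta\in L^r$ such that
\[
\Big(\sum_i\alpha_if_i\Big)\Big(\sum_j\beta_jg_j\Big)=0\quad\text{in }S\otimes_RL.
\]
It is equivalent that $\Phi_l(\alpha,\beta)=0$ for all $l$. Both factors are nonzero, so no null pair exists if $S\otimes_RL$ is a domain.
\end{setup}

The following is a standard consequence of the Eagon-Northcott complex. For earlier uses of determinantal ideals in connection with the Dedekind-Mertens lemma for polynomials, see \cite{CVV, BG}.

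\begin{lemma}\label{lem:EN}
Let $\varphi$ be an $r\times t$ matrix of linear forms in $k[T_1,\dots,T_s]$, where $k$ is a field. If $\varphi$ has rank $r$ at every nonzero point of $\bar k^s$, then $(T_1,\dots,T_s)^r$ annihilates the cokernel of $\varphi$.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. The columns of $\varphi$ define bilinear forms with no common zero on $\mathbb P^{s-1}\times\mathbb P^{r-1}$. This variety has dimension $r+s-2$, so $r+s-1$ general linear combinations of the forms have no common zero either. Let $\psi$ be the corresponding $r\times(r+s-1)$ matrix. Its ideal of maximal minors is primary to $(T_1,\dots,T_s)$, and so has grade $s=(r+s-1)-r+1$. Hence the Eagon-Northcott complex resolves the quotient by this ideal \cite[Theorem A2.10]{Ei}. The resolution is minimal, as the entries of $\psi$ are linear forms. Thus the $\binom{r+s-1}{r}$ maximal minors are linearly independent, so they span all forms of degree $r$. They annihilate the cokernel of $\psi$, which maps onto that of $\varphi$.
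\end{proof}

\begin{prop}\label{pr:null}
In Setup~\ref{setup}:
\begin{enumerate}
\item If there is no null pair over $\bar k$, then $f,g$ satisfy \DM{r}.
\item If there is no null pair over any $L\in\cF(\m)$, then $f,g$ satisfy \DM{n} for some $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\varphi$ be the reduction modulo $\m$ of the matrix with $(j,l)$ entry $\sum_ic_{ijl}T_i$. The absence of null pairs is exactly the hypothesis of Lemma~\ref{lem:EN}. So for each monomial $M$ of degree $r$ in $T$ and each $j$, there are forms $G_l\in R[T]$ of degree $r-1$ such that $MY_j-\sum_lG_l\Phi_l$ has all its coefficients in $\m$. This polynomial is homogeneous of bidegree $(r,1)$. Substituting $T=a$ and $Y=b$ gives \eqref{eq:test} with $n=r$.

(2) For each $i$, let $B_i=R[I/a_i]\subseteq R[1/a_i]$, and consider the $B_i$-module
\[
N_i=JB_i\big/\big((D/a_i)B_i+\m JB_i\big).
\]
We claim that $N_i=0$. If not, then since $N_i$ is generated by $b_1,\dots,b_r$, there are a maximal ideal $\n$ of $B_i$ and a $B_i$-linear surjection $\lambda\colon N_i\to K:=B_i/\n$. As $\m$ kills $N_i$, the field $K$ is a finitely generated $k$-algebra, and so is finite over $k$. Let $\alpha\in K^s$ be the image of $(a_1/a_i,\dots,a_s/a_i)$, and let $\beta_j=\lambda(b_j)$. Then $\alpha_i=1$, $\beta\neq0$, and $\Phi_l(\alpha,\beta)=\lambda(d_l/a_i)=0$. So $(\alpha,\beta)$ is a null pair over $K$.

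Choose a minimal prime $\q\subseteq\n$ of $B_i$, and let $\p$ be its contraction to $R$. Since $a_i$ is a nonzerodivisor of $B_i$, it is not in $\q$, and so $R/\p\subseteq B_i/\q\subseteq\kappa(\p)$. The map $B_i/\q\to K\subseteq\bar k$ extends to a map from a valuation ring of $\kappa(\p)$ to $\bar k$ whose kernel is the maximal ideal \cite[5.19--5.21]{AM}. Thus $K$ lies in a member of $\cF(\m)$. This contradicts the hypothesis and proves the claim.

Every element of $B_i$ has the form $x/a_i^e$ with $x\in I^e$. Clearing denominators in the equations $N_i=0$, we find $n$ such that $a_i^nJ\subseteq I^{n-1}D+\m I^nJ$ for all $i$. For $n'=s(n-1)+1$ we have $I^{n'}=\sum_ia_i^nI^{n'-n}$, so \eqref{eq:test} holds for $n'$.
\end{proof}

The first part extends the theorem of Heinzer and Huneke, which is the case $S=R[X]$ of the following.

\begin{thm}\label{thm:sharp}
Let $S$ be a flat Ohm-Rush $R$-algebra such that $S/\m S$ is geometrically integral over $R/\m$ for every maximal ideal $\m$. Then $S$ is a content algebra. Moreover, $f,g\in S$ satisfy \DM{n} whenever $\orc(g)$ is locally generated by $n\geq1$ elements.
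\end{thm}

\begin{proof}
The closed fibers are nonzero, so $S$ is faithfully flat. To check \DM{n} we may assume that $R$ is local and that $f,g\neq0$. Expressing $f$ and $g$ in terms of minimal generators of their contents puts us in Setup~\ref{setup} with $r\leq n$. Now apply Proposition~\ref{pr:null}(1).
\end{proof}

As is well known, this exponent cannot be lowered. Let $f$ and $g$ be polynomials of degrees $1$ and $r-1$ whose coefficients are indeterminates over a field. The left side of \DM{n} then needs $(n+1)r$ generators, and the right side needs at most $n(r+1)$. This forces $n\geq r$.

The second part of Proposition~\ref{pr:null} leads to our characterization.

\begin{thm}\label{thm:main}
Let $R$ be any ring and $S$ a faithfully flat Ohm-Rush $R$-algebra. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $S$ is a content $R$-algebra.
\item For all $f,g\in S$, the ideal $\orc(f)\orc(g)$ is integral over $\orc(fg)$.
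\item $S\otimes_RL$ is a domain whenever $L$ is the residue field of a valuation ring over a maximal ideal of $R$.
\item $S\otimes_RL$ is a domain for every maximal ideal $\m$ and every $L\in\cF(\m)$.
\end{enumerate}
\end{thm}

\begin{proof}
By the valuative criterion for integral dependence \cite[Proposition 1.1.5 and Theorem 6.8.3]{HS}, condition (b) says that $\orc(f)\orc(g)V=\orc(fg)V$ for every map from $R$ to a valuation domain $V$.

(a) $\implies$ (b): The ideal $\orc(f)V$ is principal. If it is zero, both sides vanish. Otherwise its powers can be cancelled from the extension of \DM{n} to $V$.

(b) $\implies$ (c): Let $(V,\m_V,L)$ be a valuation ring over $\m$, with fraction field $\kappa(\p)$. Since (b) localizes, we may assume that $(R,\m,k)$ is local. The ring $S\otimes_RL=(S/\m S)\otimes_kL$ is nonzero. Suppose it has nonzero elements $u,v$ with $uv=0$. Write $u=\sum\alpha_if_i$ and $v=\sum\beta_jg_j$, where the $f_i$ are independent, the $g_j$ are independent, and all $\alpha_i,\beta_j\in L$ are nonzero. Lift the $\alpha_i$ and $\beta_j$ to units of $V$, and write these units in $\kappa(\p)$ as $a_i/z$ and $b_j/z$, with $a_i,b_j\in R$ and $z\in R\setminus\p$.

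Apply Setup~\ref{setup} to $f=\sum a_if_i$ and $g=\sum b_jg_j$. Then $IJV=z^2V\neq0$. However, $d_l/z^2\in V$ has residue $\Phi_l(\alpha,\beta)=0$, so \eqref{eq:D} gives $\orc(fg)V\subseteq z^2\m_V$. This contradicts (b).

(c) $\implies$ (d): This is trivial.

(d) $\implies$ (a): By Proposition~\ref{pr:local} we may assume that $R$ is local. Any nonzero $f,g\in S$ can then be written as in Setup~\ref{setup}, and Proposition~\ref{pr:null}(2) applies.
\end{proof}

For Noetherian $R$ we can make (d) explicit. If $\m$ has height one, we define the \emph{branch fields} at $\m$ to be the residue fields at the maximal ideals of the normalizations of the domains $R_\m/\p$, where $\p$ runs over the minimal primes of $R_\m$.

\begin{lemma}\label{lem:fields}
Let $\m$ be a maximal ideal of a Noetherian ring $R$, and let $k=R/\m$. If $\m$ has height zero, then $\cF(\m)=\{k\}$. If it has height one, then $\cF(\m)$ consists of $k$ and the branch fields at $\m$. If it has height at least two, then every finite extension of $k$ embeds over $k$ in a member of $\cF(\m)$.
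\end{lemma}

\begin{proof}
The first case is clear. In the second, the normalizations are Dedekind domains by the Krull-Akizuki theorem. Hence the valuation rings over $\m$ other than $k$ are their localizations at maximal ideals.

For the third case, let $(A,\m_A,k_A)$ be any Noetherian local domain of dimension at least two, and let $\theta$ be algebraic over $k_A$. Let $x,y$ be part of a system of parameters, and put $B=A[y/x]$. Parameters are analytically independent \cite[Theorem 14.5]{Mat}, so $B/\m_AB$ is a polynomial ring over $k_A$ in the image of $y/x$. The minimal polynomial of $\theta$ therefore defines a maximal ideal $\n$ of $B$ with residue field $k_A(\theta)$. The chain of primes $0\subsetneq\m_AB\subsetneq\n$ shows that $\dim B_\n\geq2$. So we can repeat the construction with $B_\n$, which dominates $A$ and has the same fraction field.

Start from $A=R_\m/\p$, with $\p$ a prime chosen so that $\dim A\geq2$. In finitely many steps we obtain any given finite extension of $k$ as a residue field. By \cite[5.19--5.21]{AM}, the last ring is dominated by a valuation ring of its fraction field with algebraic residue extension.
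\end{proof}

\begin{thm}\label{thm:Noeth}
Let $R$ be Noetherian and let $S$ be a faithfully flat Ohm-Rush $R$-algebra. Then $S$ is content if and only if the following hold for each maximal ideal $\m$ of $R$:
\begin{enumerate}
\item if $\m$ has height zero, $S/\m S$ is a domain;
\item if $\m$ has height one, $S\otimes_RL$ is a domain for each branch field $L$ at $\m$;
\item if $\m$ has height at least two, $S/\m S$ is geometrically integral over $R/\m$.
\end{enumerate}
In particular, if all maximal ideals have height at least two, then every content $R$-algebra admits the exponent of Theorem~\ref{thm:sharp}.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:main} and Lemma~\ref{lem:fields}, noting that $S\otimes_RK$ is a subring of $S\otimes_RL$ for fields $R/\m\subseteq K\subseteq L$.
\end{proof}

Recall that a field extension $L/K$ is \emph{regular} if $L$ is geometrically integral over $K$. For purely transcendental extensions, condition (b) below was proved in \cite[Proposition 4.11]{ES2}.

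\begin{cor}
The following are equivalent for a field extension $L/K$:
\begin{enumerate}[label=(\alph*)]
\item $L/K$ is regular.
\item $A\otimes_KL$ is a content $A$-algebra for every $K$-algebra $A$.
\item $L[x,y]$ is a content $K[x,y]$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
These algebras are free as modules. Theorem~\ref{thm:sharp} gives (a) $\implies$ (b), and (c) is a case of (b). Theorem~\ref{thm:Noeth} at the ideal $(x,y)$ gives (c) $\implies$ (a).
\end{proof}

Next we determine when there are semicontent algebras that are not content.

\begin{thm}\label{thm:bases}
Suppose that each maximal ideal of $R$ is the radical of a finitely generated ideal. Then every semicontent $R$-algebra is content if and only if $\cF(\m)=\{R/\m\}$ for every maximal ideal $\m$.

For Noetherian $R$, this means that $R/\m$ is algebraically closed for each maximal ideal $\m$ of height at least two, and that all branch fields equal $R/\m$ for each maximal ideal $\m$ of height one.
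\end{thm}

\begin{proof}
The closed fibers of a semicontent algebra are domains, so sufficiency follows from Theorem~\ref{thm:main}.

Conversely, let $k=R/\m$, and suppose that some $L\in\cF(\m)$ contains an element $\theta\notin k$. Lift the minimal polynomial of $\theta$ to a monic $P\in R[Z]$. Write $\m=\sqrt{(z_1,\dots,z_e)}$, and put
\[
S=R[Z,U_1,\dots,U_e]\big/\big(P(Z)-z_1U_1-\dots-z_eU_e\big).
\]
Since $P$ is monic, $S$ is a nonzero free $R$-module. Its fiber at $\m$ is the domain $k(\theta)[U_1,\dots,U_e]$. Any other prime $\p$ omits some $z_i$, and solving for $U_i$ shows that the fiber at $\p$ is a polynomial ring over $\kappa(\p)$. By flatness $S/\p S$ embeds in this fiber. So all primes extend to primes, and $S$ is semicontent by Proposition~\ref{pr:known}(4) and Theorem~\ref{thm:semi}. But $k(\theta)\otimes_kL$ is not a domain, and so neither is $S\otimes_RL$. By Theorem~\ref{thm:main}, $S$ is not content.

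The last assertion follows from Lemma~\ref{lem:fields}.
\end{proof}

Thus the two notions agree over every finitely generated algebra over an algebraically closed field. They differ over $\Z[x]$, and over $\Z[\sqrt5]$, where the maximal ideal containing $2$ has residue field $\mathbb F_2$ and branch field $\mathbb F_4$. In the following case the failure can be seen by hand.

\begin{example}\label{ex:main}
Let $R=\R[x,y]$ and $S=R[Z,U,V]/(Z^2+1-xU-yV)$. As in the proof above, $S$ is semicontent. It is free over $R$ on the monomials $U^iV^j$ and $ZU^iV^j$. The elements $f=x+yZ$ and $g=x-yZ$ both have content $\m=(x,y)$, and
\[
fg=(x^2+y^2)-xy^2U-y^3V.
\]
So $\orc(f)^{n-1}\orc(fg)\subseteq(x^2+y^2)+\m^{n+2}$. This ideal does not contain $x^{n+1}\in\orc(f)^n\orc(g)$, and hence \DM{n} fails for every $n$.
\end{example}

\begin{example}
The exponent in Theorem~\ref{thm:sharp} is not valid for all content algebras. Let $R=\R[x,y]/((x^2+y^2)+(x,y)^N)$ and $S=R\otimes_\R\C$. Then $S$ is content by Theorem~\ref{thm:Noeth}. The elements $x\pm iy$ have content $(x,y)$ and product zero, so they satisfy \DM{n} only for $n\geq N-1$.
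\end{example}

\section{Power series extensions}

In this section $X$ is a finite nonempty set of variables and $S=R\ps$. For $f\in S$, we write $c(f)$ for the ideal generated by the coefficients of $f$. Every countably generated ideal has this form, and $c(f)\subseteq\orc(f)$.

The difficulty is that $S/\m S$ need not be $(R/\m)\ps$. Let us call an ideal $A$ of $R$ \emph{tame} if every series with coefficients in $A$ lies in $AS$, so that $S/AS=(R/A)\ps$. Principal ideals are tame, and so are finite sums of tame ideals. In particular, a finitely generated ideal that contains $c(f)$ also contains $\orc(f)$. If $S$ is flat, $A$ is tame, and $x\in R$, then $(A:x)$ is tame, because $(AS:_Sx)=(A:x)S$.

Our plan is to pass to a quotient by a tame ideal in which the numbers of generators of ideals are bounded, and to rule out null pairs there. We say that a ring is \emph{$e$-bounded}, for an integer $e\geq1$, if each of its finitely generated ideals is locally generated by $e$ elements.

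\begin{lemma}\label{lem:bounded}
Suppose that $R\neq0$ and that $S$ is flat and Ohm-Rush over $R$. Then $R/A$ is $e$-bounded for some $e$ and some proper tame ideal $A$.
\end{lemma}

\begin{proof}
Suppose not. We construct finitely generated ideals
\[
I_0\subseteq I_1\subseteq I_2\subseteq\cdots\subseteq J_2\subseteq J_1\subseteq J_0
\]
such that $J_n/I_n$ is nonzero and cyclic, and every ideal between $I_n$ and $J_n$ needs at least $n$ generators.

Start with $I_0=0$ and $J_0=R$. Given $J_n=I_n+(x)$, we have $J_n/I_n\cong R/(I_n:x)$, and $(I_n:x)$ is proper and tame. By our supposition, there are a finitely generated ideal $H$ between $I_n$ and $J_n$, a maximal ideal $\m$, and elements $y_1,\dots,y_{n+2}\in H$ that are linearly independent in $H/(I_n+\m H)$. Put
\[
I_{n+1}=I_n+(y_1,\dots,y_{n+1}),\qquad J_{n+1}=I_{n+1}+(y_{n+2}).
\]
These ideals are distinct. Any ideal between them maps onto a subspace of $H/(I_n+\m H)$ of dimension at least $n+1$. This completes the construction.

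Now choose $f\in S$ with $c(f)=\bigcup_nI_n$. Then $I_n\subseteq\orc(f)\subseteq J_n$ for all $n$, which is impossible because $\orc(f)$ is finitely generated.
\end{proof}

The substitution in the next proof imitates the familiar device of approximating the Gauss norm of a bounded power series by the norms of smaller radius.

\begin{lemma}\label{lem:zero}
Let $B$ be an $e$-bounded ring, and let $u,v\in B\ps$ satisfy $uv=0$ and $\ann c(u)=\ann c(v)=0$. Then $B=0$.
\end{lemma}

\begin{proof}
A product of ideals with zero annihilator has zero annihilator. So it suffices to show that $c(u)^ec(v)=0$.

Put $N=c(u)c(v)$. Since $(B/\p)\ps$ is a domain for each prime $\p$, every $y\in N$ is nilpotent. Multiplying all the variables by such a $y$ turns $u$ and $v$ into polynomials $u_y$ and $v_y$, with $u_yv_y=0$. Theorem~\ref{thm:sharp} for $B[X]$ gives $c(u_y)^ec(v_y)=0$.

Let $z$ be a product of $e$ coefficients of $u$ and one coefficient of $v$. Let $q\geq1$ be at least the sum of the degrees of the corresponding monomials. We have just seen that $zy^q=0$ for all $y\in N$. A finitely generated ideal $N_0\subseteq N$ is locally generated by $e$ of its elements, so $N_0^{eq}\subseteq(y^q\mid y\in N_0)$. Hence $zN^{eq}=0$, and so $z=0$.
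\end{proof}

\begin{thm}\label{thm:power}
Let $R$ be any ring. Then $R\ps$ is a content $R$-algebra if and only if it is flat and Ohm-Rush. In that case, $f,g\in R\ps$ satisfy \DM{n} whenever $\orc(g)$ is locally generated by $n\geq1$ elements.
\end{thm}

\begin{proof}
Suppose that $S=R\ps$ is flat and Ohm-Rush. It is faithfully flat, as $R$ is a direct summand. Fix $f$, $g$, and $n$ as in the statement. We check \DM{n} at a maximal ideal $\m$, where we may assume that both contents are nonzero.

Choose $a_1,\dots,a_s\in\orc(f)$ and $b_1,\dots,b_r\in\orc(g)$ that minimally generate these ideals at $\m$, so that $r\leq n$. Choose $w\notin\m$ with $w\orc(f)\subseteq(a_1,\dots,a_s)$ and $w\orc(g)\subseteq(b_1,\dots,b_r)$, and write
\[
wf=\sum_ia_if_i,\qquad wg=\sum_jb_jg_j\qquad(f_i,g_j\in S).
\]
Over $R_\m$ these expressions are as in Setup~\ref{setup}. By Proposition~\ref{pr:null}(1), it suffices to show that there is no null pair over a finite extension $K$ of $R/\m$. Suppose there is one. After scaling and renumbering, both of its vectors have first coordinate $1$.

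By successively adjoining roots of monic polynomials, construct an $R$-algebra $R'$, free of finite rank $\rho\geq1$, with $R'/\m R'\cong K$. Lift the null pair to vectors $\alpha,\beta$ over $R'$ with $\alpha_1=\beta_1=1$. In $S\otimes_RR'=R'\ps$, put
\[
u=\sum_i\alpha_if_i,\qquad v=\sum_j\beta_jg_j.
\]
Then $uv\in\m_0(S\otimes_RR')$ for some finitely generated ideal $\m_0\subseteq\m$. Enlarge $\m_0$ so that $w$ is a unit modulo $\m_0$, and let
\[
A_0=\m_0+\sum_i\big((a_l\mid l\neq i):a_i\big)+\sum_j\big((b_l\mid l\neq j):b_j\big).
\]
This ideal is tame, and it lies in $\m$ by the minimality of the generators. At any maximal ideal $\n\supseteq A_0$, the $a_i$ generate $\orc(wf)_\n$ and none of them is redundant. So the $f_i$ are independent at $\n$ by Lemma~\ref{lem:indep}(2). The same holds for the $g_j$.

The algebra $(R/A_0)\ps=S/A_0S$ is flat and Ohm-Rush over $R/A_0$. Applying Lemma~\ref{lem:bounded} to it, we get a proper ideal $A\supseteq A_0$ of $R$ such that $\bar R=R/A$ is $e$-bounded and $S/AS=\bar R\ps$. Let $B=R'/AR'$, which is free of rank $\rho$ over $\bar R$ and hence nonzero. From now on we regard $u$ and $v$ as elements of $B\ps$, where $uv=0$. We obtain a contradiction by verifying the other hypotheses of Lemma~\ref{lem:zero}.

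First, $B$ is $e\rho$-bounded. To see this, localize at a prime of $\bar R$ and let $M$ be a finitely generated submodule of a free module of rank $\rho$. Choose $e$ elements of $M$ whose last coordinates generate the projection of $M$ to the last factor. Subtracting combinations of them from the generators of $M$, we see that $M$ is generated by these $e$ elements together with a finitely generated submodule of a free module of rank $\rho-1$. By induction, $M$ is generated by $e\rho$ elements.

Second, suppose that $z\in B$ annihilates $c(u)$. Let $\lambda\colon B\to\bar R$ be any $\bar R$-linear map. Applying $\lambda$ to the coefficients of $zu=0$ gives
\[
\sum_i\lambda(z\alpha_i)f_i=0\quad\text{in }\bar R\ps=S/AS.
\]
Lemma~\ref{lem:indep}(1), at each maximal ideal containing $A$, shows that every $\lambda(z\alpha_i)$ is zero. Since $\alpha_1=1$ and $B$ is free, $z=0$. Thus $\ann c(u)=0$, and likewise $\ann c(v)=0$.
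\end{proof}

For many rings flatness is automatic. The case of a valuation ring in the next result is the equivalence of (a) and (b) in \cite[Corollary 4.11]{ES1}. For Pr\"ufer domains, compare also the formulas for $c$ in \cite{PKT}.

\begin{cor}
Suppose that $\ann(x)$ is finitely generated for every $x\in R$, as when $R$ is a domain or is coherent. Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R\ps$ is a content $R$-algebra.
\item $R\ps$ is an Ohm-Rush $R$-algebra.
\item Every countably generated ideal of $R$ lies in a smallest finitely generated ideal.
\end{enumerate}
If $R$ is a Pr\"ufer domain, they hold if and only if $R\ps$ is Gaussian.
\end{cor}

\begin{proof}
The equivalence of (b) and (c) is \cite[Lemma 4.4]{ES1}; the number of variables does not affect the $R$-module $R\ps$. Clearly (a) implies (b).

Assume (b), and let $x\in R$ and $f\in S$. The ideal $\orc(xf)\subseteq x\orc(f)$ is finitely generated, so it equals $xJ$ for a finitely generated ideal $J$. Then $c(f)\subseteq J+\ann(x)$. The latter ideal is finitely generated and so contains $\orc(f)$. Hence $x\orc(f)=\orc(xf)$, and $S$ is flat by Proposition~\ref{pr:known}(1). Theorem~\ref{thm:power} now gives (a), with $n=1$ if $R$ is Pr\"ufer.
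\end{proof}

\begin{example}\label{ex:nonflat}
Flatness cannot be dropped from Theorem~\ref{thm:power}. Let $(V,\m)$ be a valuation ring with value group $\R$, let $0\neq t\in\m$, and let $R=V/t\m$. Every ideal of $R$ is principal or is a nonzero ideal of the form $a\m R$. In the second case $aR$ is the smallest finitely generated ideal containing it. So $R\ps$ is Ohm-Rush by \cite[Lemma 4.4]{ES1}. Choose $f$ with $c(f)=\m R$. Then $\orc(f)=R$ and $tf=0$, although $t\neq0$ in $R$. Hence $R\ps$ is not flat.
\end{example}

\section{Questions}

\subsection{\ }
Theorem~\ref{thm:main} describes the content algebras over every ring, but the construction in Theorem~\ref{thm:bases} uses a finiteness condition on maximal ideals. Without that condition, over which rings is every semicontent algebra content?

\subsection{\ }
Suppose that $R\ps$ is Ohm-Rush but not flat, as in Example~\ref{ex:nonflat}. Must it be a weak content algebra?

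\begin{thebibliography}{CVV98}

\bibitem[AM69]{AM}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, Reading, MA, 1969.

\bibitem[BG99]{BG}
W.~Bruns and A.~Guerrieri, \emph{The Dedekind-Mertens formula and determinantal rings}, Proc. Amer. Math. Soc. \textbf{127} (1999), 657--663.

\bibitem[CVV98]{CVV}
A.~Corso, W.~V. Vasconcelos, and R.~H. Villarreal, \emph{Generic Gaussian ideals}, J. Pure Appl. Algebra \textbf{125} (1998), 117--127.

\bibitem[DET23]{DET}
R.~Datta, N.~Epstein, and K.~Tucker, \emph{Mittag-Leffler modules and variants on intersection flatness}, arXiv:2305.11139.

\bibitem[Eis95]{Ei}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol. 150, Springer, New York, 1995.

\bibitem[Eps20]{Ep}
N.~Epstein, \emph{The McCoy property in Ohm-Rush algebras}, arXiv:2010.04208.

\bibitem[ES16a]{ES0}
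N.~Epstein and J.~Shapiro, \emph{A Dedekind-Mertens theorem for power series rings}, Proc. Amer. Math. Soc. \textbf{144} (2016), 917--924.

\bibitem[ES16b]{ES1}
N.~Epstein and J.~Shapiro, \emph{The Ohm-Rush content function}, J. Algebra Appl. \textbf{15} (2016), 1650009; arXiv:1405.3000.

\bibitem[ES17]{ES2}
N.~Epstein and J.~Shapiro, \emph{The Ohm-Rush content function II. Noetherian rings, valuation domains, and base change}, arXiv:1703.02114.

\bibitem[GTV22]{GTV}
L.~T.~N. Giau, P.~T. Toan, and T.~N. Vo, \emph{Dedekind-Mertens lemma for power series in an arbitrary set of indeterminates}, Vietnam J. Math. \textbf{50} (2022), 45--58.

\bibitem[HH98]{HH}
W.~Heinzer and C.~Huneke, \emph{The Dedekind-Mertens lemma and the contents of polynomials}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1305--1309.

\bibitem[HJ20]{HJ}
M.~Hochster and J.~Jeffries, \emph{Extensions of primes, flatness, and intersection flatness}, arXiv:2003.02560.

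\bibitem[HS06]{HS}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Series, vol. 336, Cambridge Univ. Press, Cambridge, 2006.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, Cambridge, 1986.

\bibitem[OR72]{OR}
J.~Ohm and D.~E. Rush, \emph{Content modules and algebras}, Math. Scand. \textbf{31} (1972), 49--68.

\bibitem[PKT18]{PKT}
M.~H. Park, B.~G. Kang, and P.~T. Toan, \emph{Dedekind-Mertens lemma and content formulas in power series rings}, J. Pure Appl. Algebra \textbf{222} (2018), 2299--2309.

\bibitem[Rus78]{Ru}
D.~E. Rush, \emph{Content algebras}, Canad. Math. Bull. \textbf{21} (1978), 329--334.

\end{thebibliography}
\end{document}
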